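\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=\textup{(\roman*)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bs}{\mathbf s}
\allowdisplaybreaks
\title{The $p$-Rank and Order of Graphs:\\ A Kotlov--Lov\'asz Theorem in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kotlov and Lov\'asz (1996) showed that a graph without twins or isolated
vertices whose adjacency matrix has real rank $r$ has $O(2^{r/2})$
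vertices. Over $\F_2$, such a graph can have $2^r-1$ vertices.
Beniamini, Etgar and Kirkpatrick (2022) asked what happens over the other
finite fields. We answer this question: over every field of odd
characteristic the maximum order is $\Theta(2^{r/2})$, with constants
independent of the field. In characteristic three the maximum is exactly
$2^{r/2+1}-2$ for even $r$ and $3\cdot2^{(r-1)/2}-2$ for odd $r\ge3$, which
exceeds the real maximum in every such odd rank. In all but finitely many
characteristics, both the maximum and the extremal graphs coincide with the
real ones in every rank. The proofs rest on counting sums of rows of Seidel
matrices modulo $p$, using Ramsey's theorem in general and the power moments
of a ternary code when $p=3$.
\end{abstract}

\section{Introduction}

We consider finite graphs without loops or multiple edges. For a prime $p$,
the \emph{$p$-rank} of an integer matrix $A$, written $\rank_pA$, is its
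rank over $\F_p$, or equivalently over any field of characteristic $p$. The
$p$-rank and the real rank of a graph are those of its adjacency matrix. A
graph is \emph{twin-free} if no two vertices have the same neighbourhood,
and \emph{reduced} if in addition it has no isolated vertex. A twin-free
graph has at most one isolated vertex, so it is enough to study reduced
graphs.

By a theorem of Kotlov and Lov\'asz \cite{KL}, a reduced graph of real rank
$r$ has $O(2^{r/2})$ vertices. Ghorbani \cite{G}, confirming a conjecture of
Akbari, Cameron and Khosrovshahi \cite{ACK}, recently showed that for
$r\ge2$ the largest order of such a graph is exactly
\begin{equation}\label{eq:real}
 m(r)=\begin{cases}
 2^{r/2+1}-2,& r\text{ even},\\
 5\cdot2^{(r-3)/2}-2,& r\text{ odd}.
 \end{cases}
\end{equation}
Let $m_p(r)$ be the largest order of a reduced graph of $p$-rank at most
$r$. Reduction modulo $p$ cannot raise the rank, and a row of a matrix of
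rank $r$ is determined by its entries in $r$ suitable columns. Thus
\[
 m(r)\le m_p(r)\le2^r-1.
\]
For $p=2$ the rank is always even, and the symplectic graphs attain the
upper bound for every even $r$; see Godsil and Royle \cite{GR}. In their
study of this case, Beniamini, Etgar and Kirkpatrick pointed out that the
proof in \cite{KL} does not extend to finite fields, and they left the
following question open.

\begin{problem}[{\cite[Section 5]{BEK}}]\label{prob}
How do the twin-free graphs of extremal rank behave when the rank is taken
over a finite field larger than $\F_2$?
\end{problem}

Since the rank depends only on the characteristic, this is a question about
$m_p(r)$ for odd $p$. A standard character sum estimate gives
$m_3(r)=O(3^{r/2})$. Apart from this, we know of no earlier improvement on
the exponent in the trivial upper bound. Our first theorem answers
Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
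There are absolute constants $C$, $r_0$ and $p_0$ such that the following
hold for every odd prime $p$.
\begin{parts}
\item $m(r)\le m_p(r)\le C\,2^{r/2}$ for all $r\ge2$.
\item $m_p(r)=2m_p(r-2)+2$ for all $r\ge r_0$.
\item If $p>p_0$, then $m_p(r)=m(r)$ for all $r\ge2$, and the graphs
attaining $m_p(r)$ are precisely the reduced graphs of real rank $r$ and
order $m(r)$.
\end{parts}
\end{theorem}

In particular, a twin-free graph on $n$ vertices has rank at least
$2\log_2n-O(1)$ over every field of characteristic other than two, and this
is best possible. Some restriction on $p$ is necessary in part (iii), as our
second theorem shows.

\begin{theorem}\label{thm:three}
For every $r\ge2$,
\[
 m_3(r)=\begin{cases}
 2^{r/2+1}-2,& r\text{ even},\\
 3\cdot2^{(r-1)/2}-2,& r\text{ odd}.
 \end{cases}
\]
\end{theorem}

The constants in Theorem~\ref{thm:main} are effective but very large. For
the finitely many primes with $5\le p\le p_0$ we obtain the growth rate and
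the eventual recurrence, but we do not decide whether $m_p(r)=m(r)$.

\subsection{Background and related work}

Bounds on the order of a graph in terms of its rank grew out of the
comparison between rank and chromatic number, which is a form of the
log-rank problem of Lov\'asz and Saks \cite{LS}. Before \eqref{eq:real} was
proved, Haemers and Peeters \cite{HP} had verified it for a special class of
graphs, and Ghorbani, Mohammadian and Tayfeh-Rezaie \cite{GMT} had reduced it
to ranks up to $46$. For matrices that need not be symmetric, Kupavskii and
Weltge \cite{KW} proved that the numbers of distinct rows and distinct
columns of a $0/1$ matrix of real rank $r$ have product at most $(r+1)2^r$.

The proofs in \cite{KL,GMT,G} have two stages. One first finds two vertices
with similar neighbourhoods. One then deletes the vertices that distinguish
them, which lowers the rank by at least two. The second stage is linear
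algebra and remains valid in odd characteristic. The first stage depends on
the real field. In \cite{KL,GMT} it uses bounds for spherical codes, and in
\cite{G} it uses real eigenvalues and the fact that the $2$-rank is at most
the real rank. A bound on the $p$-rank does not give comparable control of
the real rank or the $2$-rank. Our main task is therefore to find a
replacement for the first stage.

The problem also has a meaning in finite geometry. Greaves, Iverson, Jasper
and Mixon \cite{GIJM} studied systems of vectors in a nondegenerate
$k$-dimensional quadratic space of odd characteristic $p$ with
$\langle v_i,v_i\rangle=a$ and $\langle v_i,v_j\rangle^2=b$ for $i\ne j$.
Gerzon's bound $\binom{k+1}2$ applies to these equiangular lines when
$a^2\ne b$. Suppose instead that $a^2=b\ne0$, and that the lines are distinct
and span the space. Then the Gram matrix divided by $a$ is a reduced shifted
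Seidel matrix of $p$-rank $k$, as defined below. Our results show that there
are $O(2^{k/2})$ lines in this case.

\subsection{The Seidel matrix formulation}

We use the terminology of \cite{G}. A \emph{shifted Seidel matrix} is a
symmetric $\pm1$ matrix with ones on the diagonal. It is \emph{reduced} if no
row is equal or opposite to another row. Two such matrices are
\emph{switching equivalent} if they differ by reordering the indices and
negating some rows together with the corresponding columns.

Let $M_p(k)$ be the largest order of a reduced shifted Seidel matrix of
$p$-rank at most $k$, and call a matrix attaining it \emph{$k$-extremal}. As
we recall in Section~\ref{sec:prelim}, for odd $p$ we have
\begin{equation}\label{eq:translate}
 M_p(r+1)=m_p(r)+1.
\end{equation}
From a shifted Seidel matrix $P$ we form
\[
 \Phi(P)=\begin{pmatrix}
 P&P&\one\\ P&P&-\one\\ \one^\top&-\one^\top&1\end{pmatrix}
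 \quad\text{and}\quad
 \Psi(P)=\begin{pmatrix}
 P&P&\one&\one\\ P&P&-\one&-\one\\
 \one^\top&-\one^\top&1&-1\\ \one^\top&-\one^\top&-1&1\end{pmatrix},
\]
where $\one$ is a column of ones. The first of these is the form given in
\cite{G} to the doubling construction of \cite{KL}. Finally, put $N_3=4$,
$N_4=6$, and $N_k=2N_{k-2}$ for $k\ge5$. We deduce
Theorems~\ref{thm:main} and~\ref{thm:three} from the following statement.

\begin{theorem}\label{thm:seidel}
\leavevmode
\begin{parts}
\item $M_3(k)=N_k-1$ for every $k\ge3$.
\item There is an absolute constant $k_0$ such that, for every odd prime $p$
and every $k\ge k_0$,
\[
 M_p(k)=2M_p(k-2)+1,
\]
and every $k$-extremal matrix is switching equivalent to $\Phi(P)$ for some
$(k-2)$-extremal matrix $P$.
\end{parts}
\end{theorem}

\paragraph{Outline.}
Let $U$ be reduced of order $N$, and let $\delta_*(U)$ be the least number of
indices that must be removed to destroy reducedness. In
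Section~\ref{sec:delta} we show that if $\delta_*(U)$ is close to $N/2$ or
larger, then $N$ is small in terms of the $p$-rank $k$. For such a matrix,
only polynomially many rows (in $k$) can correlate with a given vector
(Lemma~\ref{lem:list}). A typical sum of seven rows therefore almost
determines its summands, even modulo $p$. As there are at most $8^k$ such
sums, $N$ is at most $2^{3k/7+o(k)}$ (Lemma~\ref{lem:large}).

For $p=3$ we need an estimate that works in every rank. We show that any four
rows are linearly independent (Lemma~\ref{lem:four}), so the first four
moments of the weight distribution of the row space are known. Comparing them
with the weights of the sums of at most two rows gives the estimate
(Lemmas~\ref{lem:moment} and~\ref{lem:ternary}).

In Section~\ref{sec:extremal} we adapt the deletion argument of \cite{G} to
matrices with small $\delta_*$ in odd characteristic
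(Lemma~\ref{lem:deletion}), and we assemble the proofs.

\section{Preliminaries}\label{sec:prelim}

From now on $p$ is an odd prime, and we write $M(k)$ for $M_p(k)$. The letter
$U=(u_{ij})$ denotes a shifted Seidel matrix of order $N$, with index set $Y$
and rows $\bu_i$. Its principal submatrix on $R\subseteq Y$ is $U[R]$. The
identity and all-ones matrices are $I$ and $J$. Inner products
$\langle\cdot,\cdot\rangle$ are taken over the reals, and we put
$g_{ij}=\langle\bu_i,\bu_j\rangle$, so that $U^2=(g_{ij})$. Note that two
$\pm1$ vectors that are congruent modulo $p$ are equal.

We need two facts about symmetric matrices over $\F_p$. First, if the rows
indexed by $R$ span the row space, then so do the corresponding columns for
the column space. Restriction to the coordinates in $R$ is then injective on
the row space. It follows that a symmetric matrix of rank $r$ has a
nonsingular principal submatrix of order $r$, and that $M(k)\le2^k$. It also
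follows that a reduced $U$ of $p$-rank at most $k$ has reduced principal
submatrices of every order from $k$ to $N$.

Second, if the rows of $U$ indexed by $R$ span a space of dimension $\ell$
over $\F_p$, then the rank inequality of Frobenius gives
\begin{equation}\label{eq:frobenius}
 2\ell\le\rank_pU+\rank_pU[R].
\end{equation}

\subsection{Normalization and the parameter $\delta_*$}

To \emph{normalize} $U$ at $i$ is to multiply row and column $l$ by $u_{il}$
for every $l$. With $i$ placed first, the result is
\[
 \begin{pmatrix}1&\one^\top\\ \one&J-2A\end{pmatrix},
\]
where $A$ is the adjacency matrix of a graph on $Y\setminus\{i\}$. Every
graph arises in this way, and the graph is reduced exactly when $U$ is.
Subtracting the first row from the others shows that
\begin{equation}\label{eq:normal}
 \rank_pU=1+\rank_pA,
\end{equation}
and the same holds for real ranks. This proves \eqref{eq:translate}.

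For $i\ne j$, we define as in \cite{G}
\[
 D_{ij}=\{l\in Y:u_{ij}u_{il}u_{jl}=-1\}
 \quad\text{and}\quad
 \delta_*(U)=\min_{i\ne j}|D_{ij}|.
\]
The set $D_{ij}$ contains neither $i$ nor $j$, and it is unchanged when a row
and the corresponding column are negated. For $i,j\in R$, rows $i$ and $j$ of
$U[R]$ are equal or opposite exactly when $R\cap D_{ij}=\emptyset$. Hence
\begin{equation}\label{eq:stay}
 U[R]\text{ is reduced whenever }|Y\setminus R|<\delta_*(U).
\end{equation}
Summing $u_{ij}u_{il}u_{jl}$ over $l$, we also get
\begin{equation}\label{eq:gram}
 u_{ij}g_{ij}=N-2|D_{ij}|.
\end{equation}

\subsection{Small ranks and the constructions $\Phi$ and $\Psi$}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{parts}
\item $M(1)=M(2)=1$ and $M(3)=3$. Moreover, $M(4)=5$ if $p=3$, and $M(4)=4$
if $p\ge5$.
\item Over any field, $\rank\Phi(P)\le\rank P+2$ and
$\rank\Psi(P)\le\rank P+3$. If $P$ is reduced, then so are $\Phi(P)$ and
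$\Psi(P)$.
\item For $k\ge1$ we have $M(k+2)\ge2M(k)+1$, $M(k+3)\ge2M(k)+2$, and
$M(k)\ge2^{k/2}-1$.
\end{parts}
\end{lemma}

\begin{proof}
\textit{Part} (i).
Consider a nonempty reduced graph of $p$-rank $r\le3$, and let $A_0$ be a
nonsingular principal submatrix of order $r$ of its adjacency matrix. Since
the diagonal is zero, $r\in\{2,3\}$. The determinant of $A_0$ is $-a_{12}^2$
or $2a_{12}a_{13}a_{23}$, so $A_0=J-I$ and $A_0^{-1}=J/(r-1)-I$. The rows of
the adjacency matrix restrict to distinct nonzero vectors
$\bx\in\{0,1\}^r$ on the columns of $A_0$. The diagonal entry of such a row
is $\bx^\top A_0^{-1}\bx$. If $\bx$ has $w$ ones, this gives
$w(w-r+1)\equiv0\pmod p$. Hence $w=r-1$, or $w=r=p=3$. The graph thus has at
most $r$ vertices, or at most four if $r=p=3$. These bounds are attained by
$K_2$, $K_3$ and, for $p=3$, by $K_4$. Now apply \eqref{eq:normal}.

\medskip\noindent
\textit{Part} (ii).
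Let $P$ have order $n$. The first $2n$ rows of $\Psi(P)$ lie in the span of
$(\mathbf0,\mathbf0,1,1)$ and the vectors $(\bx,\bx,0,0)$, where $\bx$ is a
row of $P$. As $\Phi(P)$ is obtained by removing the last row and column,
both rank bounds follow.

Suppose that $P$ is reduced. In either matrix, rows coming from different
rows of $P$ are neither equal nor opposite. The two rows coming from the same
row of $P$ agree in the first column and differ in the last, as do the last
two rows of $\Psi(P)$. Finally, the entries in columns $1$ and $n+1$ are
equal in the first $2n$ rows and opposite in the remaining rows.

\medskip\noindent
\textit{Part} (iii).
The first two inequalities follow from part (ii). The third follows from the
first by induction.
\end{proof}

\section{Bounding $\delta_*$ via sums of rows}\label{sec:delta}

This section gives two upper bounds on $\delta_*(U)$ for matrices of large
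order. The first holds for all odd $p$ once the rank is large. The second is
specific to $p=3$ and holds from rank five on.

\subsection{Counting sums of seven rows}

Put $\tau=2^{-11}$, $h=2/\tau^2$, and $L_k=2(k+2)^h$. The only feature of
$L_k$ that matters is that it is a polynomial in $k$ independent of $p$.

\begin{lemma}\label{lem:list}
Suppose that $\rank_pU\le k$, $N\ge6h$ and $\delta_*(U)\ge N/2-3$. Then for
every $\bz\in[-1,1]^Y$, at most $L_k$ indices $i$ satisfy
$|\langle\bz,\bu_i\rangle|\ge\tau N$.
\end{lemma}

\begin{proof}
Let $Z=\{i:\langle\bz,\bu_i\rangle\ge\tau N\}$, and colour each pair
$\{i,j\}\subseteq Z$ by $u_{ij}$. Let $K\subseteq Z$ be a monochromatic set
of size $n\ge2$.

If its colour is $-1$, then $U[K]=2I-J$ has $p$-rank at least $n-1$. Hence
$n\le k+1$.

If its colour is $1$, then \eqref{eq:gram} gives $g_{ij}\le6$ for distinct
$i,j\in K$. By the Cauchy--Schwarz inequality,
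\[
 (n\tau N)^2\le\|\bz\|^2\,\Bigl\|\sum_{i\in K}\bu_i\Bigr\|^2
 \le N(nN+6n^2).
\]
Thus $2/h=\tau^2\le1/n+6/N\le1/n+1/h$, and so $n\le h$.

The Erd\H os--Szekeres bound $R(s,t)\le\binom{s+t-2}{t-1}$ on Ramsey numbers
\cite{ES} now yields
\[
 |Z|<R(k+2,h+1)\le\binom{k+1+h}{h}\le(k+2)^h.
\]
The same argument applies to $-\bz$.
\end{proof}

\begin{lemma}\label{lem:large}
\leavevmode
\begin{parts}
\item If $\rank_pU\le k$ and $\delta_*(U)\ge N/2-3$, then
$N\le L_k\,(64+2^{3k/7})$.
\item There is an absolute constant $k_1\ge7$ with the following property. If
$k\ge k_1$, $\rank_pU\le k$ and $N\ge2M(k-2)+1$, then $\delta_*(U)<N/2-3$.
\end{parts}
\end{lemma}

\begin{proof}
\textit{Part} (i).
We may assume that $N>64L_k$. Then $N\ge6h$, so Lemma~\ref{lem:list} applies.
Call $(i_1,\dots,i_7)\in Y^7$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
 \Bigl|\sum_{l\in Y}\prod_{b\in T}u_{i_bl}\Bigr|<\tau N
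 \quad\text{for every nonempty }T\subseteq\{1,\dots,7\}.
\end{equation}
Choose the indices one at a time. Once $i_1,\dots,i_{a-1}$ are fixed, the
conditions with $\max T=a$ ask that $|\langle\bz,\bu_{i_a}\rangle|<\tau N$
for $2^{a-1}\le64$ prescribed $\pm1$ vectors $\bz$. They exclude at most
$64L_k$ values of $i_a$. There are therefore at least $(N-64L_k)^7$ balanced
tuples.

We next bound the number of balanced tuples for which the sum
$\bs=\bu_{i_1}+\dots+\bu_{i_7}$ has a given residue modulo $p$. Fix an integer
multiple $\theta$ of $2\pi/p$ with
\[
 |\sin\theta|\ge\tfrac12\quad\text{and}\quad|\cos\theta|\ge\tfrac12.
\]
We can take $2\pi/3$ for $p=3$ and $4\pi/5$ for $p=5$. For $p\ge7$ there is
such a multiple in $[\pi/6,\pi/3]$. Indeed, this interval contains $2\pi/7$
and $2\pi/11$, and its length exceeds $2\pi/p$ when $p\ge13$.

Define $\bz\in[-1,1]^Y$ by $z_l=\sin(\theta s_l)$. This vector depends only on
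the residue of $\bs$ modulo $p$. Fix $a\in\{1,\dots,7\}$. For
$\varepsilon\in\{1,-1\}^7$ we have the multilinear expansion
\[
 \varepsilon_a\sin\Bigl(\theta\sum_{b=1}^7\varepsilon_b\Bigr)
 =\operatorname{Im}\Bigl(\varepsilon_a\prod_{b=1}^7
 (\cos\theta+\mathrm i\,\varepsilon_b\sin\theta)\Bigr)
 =\sum_{T\subseteq\{1,\dots,7\}}c_T\prod_{b\in T}\varepsilon_b,
\]
in which
\[
 |c_\emptyset|=|\sin\theta\cos^6\theta|\ge2^{-7}=16\tau
 \quad\text{and}\quad
 \sum_T|c_T|\le(|\cos\theta|+|\sin\theta|)^7\le2^{7/2}<12.
\]
Substitute $\varepsilon_b=u_{i_bl}$ and sum over $l\in Y$. By
\eqref{eq:balanced},
\[
 |\langle\bz,\bu_{i_a}\rangle|\ge16\tau N-12\tau N\ge\tau N.
\]
By Lemma~\ref{lem:list}, the residue of $\bs$ leaves at most $L_k$
possibilities for each $i_a$. So it arises from at most $L_k^7$ balanced
tuples.

The residue of $\bs$ lies in the row space of $U$ over $\F_p$, so it is
determined by its entries in a fixed set of at most $k$ coordinates. Each
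entry of $\bs$ is one of the eight odd integers in $[-7,7]$. Hence at most
$8^k$ residues occur, and
\[
 (N-64L_k)^7\le L_k^7\,8^k.
\]
This is the asserted bound.

\medskip\noindent
\textit{Part} (ii).
By Lemma~\ref{lem:basic}(iii), $N\ge2^{k/2}-1$. This exceeds
$L_k(64+2^{3k/7})$ for all $k$ beyond a constant that does not depend on $p$.
\end{proof}

\subsection{A moment inequality in characteristic three}

In this subsection $p=3$, and $\mathcal C$ is the row space of $U$ over
$\F_3$. The number of nonzero entries of $\bx\in\mathcal C$ is $\wt(\bx)$. The
count in the last paragraph of the next proof is similar to the one used for
real relations in \cite[Lemma 9(iii)]{G}.

\begin{lemma}\label{lem:four}
If $U$ is reduced and $2\delta_*(U)>N-4$, then every set of at most four rows
of $U$ is linearly independent over $\F_3$.
\end{lemma}

\begin{proof}
The nonzero coefficients of a relation are $\pm1$. After switching, a
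relation therefore reads $\bu_1+\dots+\bu_n\equiv0\pmod3$. The case $n=1$ is
impossible, and $n=2$ contradicts reducedness. So does $n=3$, because three
signs have sum divisible by three only if they are equal.

Let $n=4$. Then every column has two entries $1$ and two entries $-1$ in these
rows. Since $u_{11}=1$, we may assume that $u_{12}=1$ and $u_{13}=u_{14}=-1$.
Column $2$ then gives $u_{23}=u_{24}=-1$. In every column, row $1$ agrees with
exactly one of rows $2,3,4$. It agrees with row $2$ in columns $1,2,3,4$, with
row $3$ on $D_{13}$, and with row $4$ on $D_{14}$. Hence
$2\delta_*(U)\le|D_{13}|+|D_{14}|\le N-4$, against our assumption.
\end{proof}

Put
\[
 E=\sum_{i<j}g_{ij}^2
 \quad\text{and}\quad
 F(N)=\frac{N^2}8\bigl(N^4+27N^3+56N^2+492N+288\bigr).
\]
The next lemma uses the first four power moments of $\mathcal C$ in the sense
of Pless \cite{P}, which we compute directly.

\begin{lemma}\label{lem:moment}
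If $U$ is reduced, $\rank_3U\le k$ and $2\delta_*(U)>N-4$, then
\begin{equation}\label{eq:moment}
 F(N)+\frac{27}2\,(N^2+6N+6)\,E\le12N(N+2)\,3^k.
\end{equation}
\end{lemma}

\begin{proof}
For $\bx\in\mathcal C$, let $\eta_l=2$ if $x_l=0$ and $\eta_l=-1$ otherwise,
and put
\[
 \lambda(\bx)=\sum_{l\in Y}\eta_l=2N-3\wt(\bx).
\]
Choose $\bx$ uniformly from $\mathcal C$. By Lemma~\ref{lem:four} and the
symmetry of $U$, any four or fewer coordinates of $\bx$ are independent and
uniform in $\F_3$. The first four moments of $\eta_l$ are $0,2,2,6$.
Consequently,
\[
 \mathbb E\lambda^2=2N,\qquad
 \mathbb E\lambda^3=2N,\qquad
 \mathbb E\lambda^4=6N+12N(N-1).
\]
Let $Q(t)=t^2(t+3)^2=t^4+6t^3+9t^2$. Then $\mathbb E\,Q(\lambda)=12N(N+2)$,
so
\begin{equation}\label{eq:total}
 \sum_{\bx\in\mathcal C}Q(\lambda(\bx))\le12N(N+2)\,3^k.
\end{equation}

By Lemma~\ref{lem:four} again, the vectors $\mathbf0$, $\pm\bu_i$ and
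$\pm\bu_i\pm\bu_j$ with $i<j$ are distinct elements of $\mathcal C$. The
vector $\bu_i+\bu_j$ has weight $(N+g_{ij})/2$, and $\bu_i-\bu_j$ has weight
$(N-g_{ij})/2$. Since $Q\ge0$, the sum in \eqref{eq:total} is at least
\[
 Q(2N)+2N\,Q(-N)+2\sum_{i<j}
 \Bigl[Q\Bigl(\frac{N-3g_{ij}}2\Bigr)+Q\Bigl(\frac{N+3g_{ij}}2\Bigr)\Bigr].
\]
We have $Q(t-y)+Q(t+y)=2Q(t)+Q''(t)y^2+2y^4$ and $Q''(N/2)=3(N^2+6N+6)$.
Dropping the terms $2y^4$ leaves the lower bound
\[
 4N^2(2N+3)^2+2N^3(N-3)^2+\frac{N^3(N-1)(N+6)^2}8
 +\frac{27}2\,(N^2+6N+6)\,E.
\]
The first three terms add up to $F(N)$.
\end{proof}

At the critical order $N=N_k$, this inequality is already contradictory for
all but four values of $k$. In those four cases it forces the rows to be
nearly orthogonal, which we can rule out.

\begin{lemma}\label{lem:ternary}
Let $k\ge5$ and assume that $M_3(k-1)<N_{k-1}$. If $U$ is reduced, has order
$N=N_k$, and satisfies $\rank_3U\le k$, then $\delta_*(U)\le N/2-2$.
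\end{lemma}

\begin{proof}
Assume that $\delta_*(U)\ge N/2-1$, so that \eqref{eq:moment} holds.

\medskip\noindent
\textit{Case} 1: $k=8$ or $k\ge10$.
Since $F(N)\ge N^4(N+2)(N+25)/8$, inequality \eqref{eq:moment} gives
\[
 \frac{N^3(N+25)}{96}\le3^k.
\]
For $(k,N)=(8,24)$ the left side is $7056>3^8=6561$. For $(k,N)=(11,64)$ it
exceeds $243000>3^{11}=177147$. Passing from $k$ to $k+2$ doubles $N$, and so
multiplies the left side by $8(2N+25)/(N+25)>9$. The inequality therefore
fails for every $k$ in this case.

\medskip
For the remaining values of $k$, inequality \eqref{eq:moment} bounds the
integer $E$ as follows.
\begin{center}
\begin{tabular}{rrrrrr}
\toprule
$k$&$N$&$12N(N+2)3^k$&$F(N)$&$\frac{27}2(N^2+6N+6)$&$E$ is at most\\
\midrule
5&8&233280&205824&1593&17\\
6&12&1469664&1469664&2997&0\\
7&16&7558272&6355968&4833&248\\
9&32&256981248&256856064&16497&7\\
\bottomrule
\end{tabular}
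\end{center}

\noindent
\textit{Case} 2: $k=6$.
Here $E=0$, so $U^2=12I$. The trace of $U$ is then an integer multiple of
$\sqrt{12}$. This is impossible, since the trace equals $12$.

\medskip
In Cases 3 and 4, $k$ is odd, $N$ is a power of two, and $N_{k-1}=3N/4$. Let
$\Gamma$ be the graph on $Y$ in which distinct $i,j$ are adjacent when
$g_{ij}\ne0$. We claim that
\begin{equation}\label{eq:degree}
 \Gamma\text{ has minimum degree at least }N/4.
\end{equation}
Modulo three, row $i$ of $U^2$ belongs to $\mathcal C$, and its entry
$g_{ii}=N$ is nonzero. If $i$ has degree less than $N/4$, then the support $Z$
of this vector satisfies $|Z|\le N/4<\delta_*(U)$. By \eqref{eq:stay}, the
matrix $U[Y\setminus Z]$ is reduced. Restriction of $\mathcal C$ to
$Y\setminus Z$ has a nonzero kernel, so this matrix has $3$-rank at most
$k-1$. Its order is at least $N_{k-1}$, contrary to $M_3(k-1)<N_{k-1}$. This
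proves \eqref{eq:degree}.

\medskip\noindent
\textit{Case} 3: $k\in\{5,9\}$.
Every $g_{ij}$ is even, and $\Gamma$ has at least $N^2/8$ edges. Thus
$E\ge N^2/2\ge32$, which contradicts the table.

\medskip\noindent
\textit{Case} 4: $k=7$.
Split the sixteen rows into two classes according to the parity of their
number of entries $-1$. If rows $i$ and $j$ differ in $w$ places, then
$g_{ij}=16-2w$. So $g_{ij}\equiv2\pmod4$ between the classes, and
$g_{ij}\equiv0\pmod4$ within a class. Let the classes have sizes $n$ and
$16-n$, where $0\le n\le8$, and let $e$ be the number of edges of $\Gamma$
inside the second class. Then
\[
 E\ge4n(16-n)+16e.
\]
If $n\le2$, then \eqref{eq:degree} gives $2e\ge(16-n)(4-n)$. Hence
$E\ge(16-n)(32-4n)\ge336$.

Now let $3\le n\le8$. An independent set of $\Gamma$ gives a principal
submatrix $16I$ of $U^2$, which is nonsingular modulo three. Such a set
therefore has at most seven elements. Removing one end of each of the $e$
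edges leaves an independent set, so $e\ge9-n$. Hence
\[
 E\ge4n(16-n)+16(9-n)=288-4(n-6)^2\ge252.
\]
Both bounds contradict the table.
\end{proof}

\section{Extremal matrices and proofs of Theorems~\ref{thm:main},
\ref{thm:three} and~\ref{thm:seidel}}\label{sec:extremal}

\subsection{Matrices with small $\delta_*$}

The proof of the next lemma is the deletion argument of
\cite[Lemmas 4, 11 and 12]{G}, which has its roots in \cite{KL,GMT}. We give
it in full for two reasons. We work over $\F_p$, and the final case
distinction must be made without knowing the values of $M$ or the extremal
matrices.

\begin{lemma}\label{lem:deletion}
Let $k\ge5$ and $B=M(k-2)$. Suppose that $U$ is reduced, $\rank_pU\le k$,
$N\ge2B+1$ and $\delta_*(U)\le B-1$. Then at least one of the following
holds.
\begin{parts}
\item $N=2B+1$, and $U$ is switching equivalent to $\Phi(P)$ for a
$(k-2)$-extremal matrix $P$.
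\item $N=2B+1$ and $\delta_*(U)=B-2$.
\item $k\ge7$ and $N\le B+M(k-3)+M(4)-2$.
\end{parts}
\end{lemma}

\begin{proof}
Put $d=\delta_*(U)\ge1$. Take a set $D=D_{ij}$ of size $d$, let
$R=Y\setminus D$, and normalize at $i$. Then $\bu_i$ is the all-ones vector,
while $\bu_j$ equals $1$ on $R$ and $-1$ on $D$. In a principal submatrix
containing the index $i$, no two rows can be opposite.

Let $\rho=\rank_pU[R]$. In the $\F_p$-span of the rows $\bu_x$ with $x\in R$,
let $\mathcal K$ be the subspace of vectors vanishing on $R$. This span has
dimension $\rho+\dim\mathcal K$, so \eqref{eq:frobenius} gives
\[
 \rho+2\dim\mathcal K\le k.
\]
As $\bu_i-\bu_j$ is a nonzero element of $\mathcal K$, we get $\rho\le k-2$.
For $w\in D$, the matrix $U[R\cup\{w\}]$ is reduced by \eqref{eq:stay} and has
order greater than $B$. Its $p$-rank is thus at least $k-1$, whence
$\rho\ge k-3$. It follows that $\mathcal K$ is spanned by $\bu_i-\bu_j$.

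Suppose that distinct $x,y\in R$ give equal rows of $U[R]$. Then $\bu_x-\bu_y$
is a nonzero element of $\mathcal K$, so modulo $p$ it is a nonzero constant
on $D$. Since $0$, $2$ and $-2$ are distinct modulo $p$, one of $\bu_x,\bu_y$
equals $1$ throughout $D$ and the other equals $-1$ throughout $D$. In
particular, no three rows of $U[R]$ are equal.

Let $S$ and $S'$ consist of the members of these pairs that equal $1$ and $-1$
on $D$, respectively, and let $T=R\setminus(S\cup S')$. Thus $i\in S$ and
$j\in S'$. Write $a=|S|=|S'|$ and $t=|T|$. The matrix $U[S\cup T]$ arises from
$U[R]$ by discarding repeated rows and columns. It is therefore reduced, and
$a+t\le B$. From $N=2a+t+d$ we obtain
\begin{equation}\label{eq:count}
 2B+1\le N\le B+a+d.
\end{equation}
Hence $a\ge B+1-d\ge2$ and $t\le B-a\le d-1$.

By \eqref{eq:stay}, any two rows indexed by $Y\setminus T$ differ somewhere
outside $T$. Two rows indexed by $S$ agree on $D$, and they agree on $S'$ if
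they agree on $S$. So $U[S]$ is reduced. Two rows indexed by $D$ agree on
$S\cup S'$, so they differ on $D$. Rows $i$ and $j$ differ from each other on
$D$, and they differ from the rows indexed by $D$ in column $j$. So
$U[D\cup\{i,j\}]$ is also reduced.

Let $\rho_1$ and $\rho_2$ be the $p$-ranks of $U[S]$ and $U[D\cup\{i,j\}]$.
Then
\[
 a\le M(\rho_1)\quad\text{and}\quad d\le M(\rho_2)-2,
\]
and $\rho_1,\rho_2\ge3$ because $M(2)=1$. The graph obtained by normalizing at
$i$ has no edge between $S\setminus\{i\}$ and $D\cup\{j\}$. By
\eqref{eq:normal}, this implies $(\rho_1-1)+(\rho_2-1)\le k-1$, that is,
\[
 \rho_1+\rho_2\le k+1.
\]

\noindent
\textit{Case} 1: $\rho_2=3$.
Then $d=1$, and hence $t=0$ and $a=B$. If we list $S$, then the partners in
$S'$ in the same order, and then $D$, the matrix becomes $\Phi(U[S])$. As
$\rho_1\le k-2$, conclusion (i) holds.

\medskip\noindent
\textit{Case} 2: $\rho_1=3$.
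Then $a\le3$, and $d\le B-2$ since $\rho_2\le k-2$. By \eqref{eq:count}, both
bounds are attained and $N=2B+1$. This is (ii).

\medskip\noindent
\textit{Case} 3: $\min\{\rho_1,\rho_2\}=4$.
Then $k\ge7$ and $\max\{\rho_1,\rho_2\}\le k-3$. Thus
$a+d\le M(k-3)+M(4)-2$, and \eqref{eq:count} gives (iii).

\medskip\noindent
\textit{Case} 4: $\rho_1,\rho_2\ge5$.
Both ranks are then at most $k-4$. By Lemma~\ref{lem:basic}(iii),
$a+d\le2M(k-4)-2<B$, which contradicts \eqref{eq:count}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:seidel}]
\textit{Part} (i).
Let $p=3$. Lemma~\ref{lem:basic} settles $k=3,4$ and shows that
$M(k)\ge N_k-1$ for all $k\ge3$. Let $k\ge5$, and suppose that equality holds
in all smaller ranks. Then $B=M(k-2)$ satisfies $N_k=2B+2$.

If $M(k)\ge N_k$, then there is a reduced $U$ of $3$-rank at most $k$ and of
order exactly $N=2B+2$, because $N_k\ge k$. By Lemma~\ref{lem:ternary},
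$\delta_*(U)\le B-1$. Since $N\ne2B+1$, conclusion (iii) of
Lemma~\ref{lem:deletion} holds. In particular $k\ge7$, so
$M(k-3)=N_{k-3}-1\le B-2$. With $M(4)=5$ this gives $N\le2B+1$, a
contradiction.

\medskip\noindent
\textit{Part} (ii): \textit{the recurrence}.
Let $k_1$ be the constant of Lemma~\ref{lem:large}(ii). We show that
\begin{equation}\label{eq:eventual}
 M(k)=2M(k-2)+1\quad\text{and}\quad M(k)-M(k-1)\ge4
 \qquad\text{for }k\ge k_1+6.
\end{equation}
For $p=3$ this follows from part (i), so let $p\ge5$.

Take $k\ge k_1$ and put $B=M(k-2)$. Suppose that $M(k)\ge2B+2$. There is then
a reduced $U$ of $p$-rank at most $k$ and order $N=\min\{M(k),2B+3\}$, since
$2B+2\ge2^{k/2}\ge k$. By Lemma~\ref{lem:large}(ii), $\delta_*(U)<B-1$. As
$M(4)=4$, Lemma~\ref{lem:deletion} gives
\[
 2B+2\le N\le B+M(k-3)+2\le2B+2.
\]
Hence, for each $k\ge k_1$, one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
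\item $M(k)=2M(k-2)+1$;
\item $M(k)=2M(k-2)+2$ and $M(k-2)=M(k-3)$.
\end{enumerate}
Now apply Lemma~\ref{lem:basic}(iii). Under (A) it gives
$M(k+1)\ge2M(k-2)+2>M(k)$, and under (B) it gives
$M(k+1)\ge4M(k-3)+3>M(k)$. So $M$ is strictly increasing from $k_1$ on, and
(A) holds for all $k\ge k_1+3$. For $k\ge k_1+4$ we then have
\[
 M(k)-M(k-1)=2\bigl(M(k-2)-M(k-3)\bigr)\ge2.
\]
A second application of this identity proves \eqref{eq:eventual}.

\medskip\noindent
\textit{Part} (ii): \textit{the extremal matrices}.
Put $k_0=k_1+8$. Let $p$ be any odd prime, let $k\ge k_0$, and let $U$ be
$k$-extremal. Its order is $N=2B+1$, where $B=M(k-2)$. By
Lemma~\ref{lem:large}(ii), $\delta_*(U)<B-2$. Thus Lemma~\ref{lem:deletion}
applies, and its conclusion (ii) fails. Conclusion (iii) fails as well, since
\eqref{eq:eventual} gives
\[
 B+M(k-3)+M(4)-2\le B+(B-4)+3<N.
\]
Only conclusion (i) remains.
\end{proof}

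\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
The lower bound in part (i) was noted in the introduction. By
Theorem~\ref{thm:seidel}(ii), the quantity $(M(k)+1)2^{-k/2}$ is unchanged
when $k\ge k_0$ is replaced by $k-2$. For $k<k_0$ it is at most
$2^{k_0/2+1}$, because $M(k)\le2^k$. By \eqref{eq:translate}, parts (i) and
(ii) hold with $C=2^{(k_0+3)/2}$ and $r_0=k_0$.

For part (iii), put $p_0=k_0!$ and let $p>p_0$. We claim that every
$k$-extremal matrix has real rank at most $k$. If $k<k_0$, then its minors of
order $k+1$ are divisible by $p$ and have absolute value at most $k_0!$, so
they vanish. For $k\ge k_0$, the claim follows by induction from
Theorem~\ref{thm:seidel}(ii) and Lemma~\ref{lem:basic}(ii).

By \eqref{eq:normal} and its real analogue, a graph attaining $m_p(r)$ has
real rank at most $r$. The function $m$ is strictly increasing and
$m_p(r)\ge m(r)$. By Ghorbani's bound \eqref{eq:real}, such a graph therefore
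has real rank exactly $r$ and order $m(r)$. Conversely, a reduced graph of
real rank $r$ and order $m(r)$ has $p$-rank at most $r$, and so attains
$m_p(r)$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:three}]
By \eqref{eq:translate} and Theorem~\ref{thm:seidel}(i), $m_3(r)=N_{r+1}-2$.
The number $N_{r+1}$ equals $2^{r/2+1}$ for even $r$ and
$3\cdot2^{(r-1)/2}$ for odd $r$.
\end{proof}

\paragraph{AI statement.}
This paper was written by an AI system. None of the proofs depends on a
computer calculation.

\end{document}
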